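# Exact convex relaxation of optimal power flow in meshed and unbalanced networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan, Li, Topcu and Low proved that a convex relaxation of a slightly modified optimal power flow (OPF) problem is exact on single-phase trees. They asked for a priori guarantees on meshed networks and on unbalanced three-phase networks. We give such guarantees for the standard semidefinite relaxation, under a loading threshold that does not depend on the size or topology of the network. Given an operating point with an explicit safety margin, the relaxation is also exact for the unmodified problem, with binding voltage and current limits. The single-phase threshold has the optimal order in the x/r ratio. The size of the modification has the optimal order unless P = NP.

## 1. Introduction

### Previous results

*Single-phase trees.* Gan, Li, Topcu and Low [1] prove exactness under an a priori condition C1, after replacing the upper voltage limits by linear constraints. Later work adds shunts and current limits [3] and combines regional certificates [4]. Other conditions remove bounds on injections or fix voltage magnitudes [2].

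*Meshed networks.* Lavaei and Low [5] give a dual criterion that is checked after solving. The a priori results need phase shifters [6], direct-current networks [2], or special structure such as weakly cyclic networks with cycles of length three [7].

*Unbalanced radial networks.* Zhou, Chen and Low [8] require that buses with a cost or a binding injection constraint be non-adjacent. This excludes two neighbouring fixed loads. Fang, Chen and Zhao [9] treat a problem in which the injection and voltage constraints are replaced by penalties with a small, network-dependent weight.

*Local results and hardness.* Semidefinite relaxations with suitable objectives are exact near a reference point, in a neighbourhood that depends on the instance [10–12]. In general, AC feasibility is NP-hard [13, 14].

### What is new

Let ξ be the largest per-unit voltage deviation that the linearized model can produce within the apparent-power ratings of the buses. Let t bound the x/r ratios. Let χ bound the condition numbers of the conductance matrices of individual lines. Our results hold in each of the following cases.

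| Network (any size, radial or meshed) | Sufficient condition |
|---|---|
| Single-phase, 0 ≤ x/r ≤ t | ξ√(1+t²) ≤ 1/8 |
| Single-phase, 0 ≤ x/r ≤ 1 | ξ ≤ 10% |
| Single-phase, 0 ≤ x/r ≤ 3 | ξ ≤ 5% |
| Unbalanced three-phase | χ(1+t²)ξ ≤ 1/17, or the sharper test (A) below |

- **Theorem 1.** Every nonphysical relaxed point has larger losses than the physical power flow with the same injections. The excess loss controls its errors in the voltage and current limits.
- **Theorem 2.** The unmodified OPF has an exact relaxation if some operating point has an explicit margin. Under a further explicit margin condition, every local optimum is global.
- **Theorem 3.** After an O(ξ²) modification of the voltage limits in the style of [1], the relaxation is exact for every cost that increases with losses.
- **Theorem 4.** The order 1/t of the single-phase threshold and the order ξ² of the modification are optimal.

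To my knowledge, these are the first a priori guarantees for general AC meshes or unbalanced networks that allow fixed loads and have a size-independent threshold. I know of no counterpart of Theorem 2 with fixed loads even on single-phase trees.

The results concern moderately loaded distribution networks. The constants are conservative, especially in the three-phase closed form, and I report no numerical experiments. On single-phase trees, C1 tolerates heavier loads and is not subsumed. As in [1], the model has one slack bus and no shunt admittances. Injections are wye-connected.

## 2. Model and results

### 2.1 The network

The network has p ≤ 3 phases. Each bus and each line carries a subset of them. The slack bus carries all phases, with fixed phasors of modulus one. A *node* is a non-slack bus together with one of its phases, and there are n nodes.

We assume that each node is joined to the slack by lines carrying its phase, and that every line on a cycle carries all p phases. Thus single-phase and two-phase laterals are allowed.

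Line e has impedance matrix $z_e=r_e+\mathrm i x_e$, where $r_e,x_e$ are real symmetric and

$$r_e\succ0,\qquad -t\,r_e\preceq x_e\preceq t\,r_e .$$

Put $\kappa=\sqrt{1+t^2}$.

Divide every voltage by the slack phasor of its phase. This conjugates $z_e^{-1}$ by a diagonal unitary matrix. Call the result $y_e=g_e+\mathrm i b_e$, with $g_e,b_e$ Hermitian. Before conjugation, $g_e=z_e^{-1}r_ez_e^{-*}$ and $b_e=-z_e^{-1}x_ez_e^{-*}$. Hence

$$g_e\succ0,\qquad -t\,g_e\preceq b_e\preceq t\,g_e. \tag{1}$$

Let χ be the largest condition number of any $g_e$. For single-phase networks χ = 1.

Products, quotients, conjugates and moduli of vectors are taken entrywise. For $f\in\mathbb C^n$, extended by zero at the slack, let $\nabla_e f=f_i-f_j$ on the phases of the line $e=(i,j)$. The admittance matrix Y is defined by

$$Y[f,h]:=h^*Yf=\sum_e(\nabla_eh)^*y_e\nabla_ef .$$

Its Hermitian part is positive definite. Let $Z=Y^{-1}$. Symmetry of the $z_e$ gives $|Z_{jk}|=|Z_{kj}|$.

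For a voltage vector $V=1+u$, the currents, injections and real losses are

$$I=Yu,\qquad s=V\bar I,\qquad L=\operatorname{Re}Y[u,u].$$

### 2.2 OPF and its relaxation

The OPF problem is

$$\min_V\ C(s,L)\quad\text{subject to}\quad s\in\mathcal S,\qquad F_l(V)\le0\ \text{ for all } l .$$

The *limits* $F_l\le0$ are of two kinds:

- voltage limits $\underline v_k\le|V_k|^2\le\overline v_k$, where $\underline v_k\ge1/4$;
- current limits $|J|^2\le J_{\max}^2$ on any chosen line currents.

Each line current has the form $J=c^*I$ for a fixed vector c. The slack supplies the real power $L-\sum_k\operatorname{Re}s_k$, so the generation costs of [1] have the form $C(s,L)$.

A *relaxed point* is a Hermitian matrix $W\succeq0$ of order n+1 with $W_{00}=1$. The quantities $s,L,F_l$ are linear in $\binom1V\binom1V^*$, so they extend to linear functions of W. Optimizing over relaxed points is the standard semidefinite relaxation (SDP). On single-phase trees it is equivalent to the cone relaxation of [1]; see [2].

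The SDP is *exact* if all its optimal points have rank one. These points are then global optima of OPF.

### 2.3 The conditions

Fix ratings $\sigma\in\mathbb R_+^n$ such that $|s|\le\sigma$ for all $s\in\mathcal S$. For $\mu\in\mathbb R^n_+$ put

$$\xi(\mu)=\max_j\sum_k|Z_{jk}|\mu_k,\qquad \xi=\xi(\sigma).$$

We always assume ξ < 1/4 and write

$$d=\sqrt{1-4\xi},\qquad \rho=\frac{1-d}2,\qquad \nu=\frac{1+d}2 .$$

Thus $\rho\nu=\xi$ and $\rho=\xi+O(\xi^2)$.

Every s with $|s|\le\sigma$ has a unique high-voltage power flow $V(s)$ (Lemma 1). We write $W(s)$, $L(s)$ and $F_l(s)$ for its rank-one matrix, its losses and its limit values. Its line currents satisfy $|J|\le\hat J:=\sum_k|c_k|\sigma_k/\nu$.

We use edge norms $|f|_e^2=f^*\omega_ef$ and a constant K, chosen in one of two ways.

- **Choice A** (any network): $\omega_e=\kappa g_e$ and $K=\kappa$.
- **Choice B** (single-phase, all $x_e\ge0$): $\omega_e=|y_e|$ and $K=\sec(\frac12\arctan t)=\sqrt{2\kappa/(\kappa+1)}$.

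With α = 0 in Choice A and $\alpha=\frac12\arctan t$ in Choice B, we have

$$|h^*y_ef|\le|f|_e|h|_e,\qquad \operatorname{Re}(e^{\mathrm i\alpha}f^*y_ef)\ge|f|_e^2/K. \tag{2}$$

Define

$$\|f\|^2=\sum_e|\nabla_ef|_e^2,\qquad M(a)=\max_{f\ne0}\frac{\|af\|}{\|f\|},$$

$$m(\mu)=\max_{|w|\le\mu}\max\{M(Zw),M(Z^*w)\},\qquad m=m(\sigma).$$

By (2), $|Y[f,h]|\le\|f\|\|h\|$. The entries of a are the eigenvalues of multiplication by a. So $M(a)\ge\|a\|_\infty$, and therefore $m(\mu)\ge\xi(\mu)$.

Our hypothesis is either of the following, with the corresponding choice of norm:

$$\textbf{(A)}\qquad\theta:=\frac1\kappa\Big(1-\frac{2(1+t)m}{d}\Big)>0,$$

$$\textbf{(B)}\qquad\theta:=\frac1\kappa-\big(2+(1+\sqrt2)K\big)\frac\rho d>0 .$$

Both involve only impedances and ratings. Any upper bound for m may be used in its place. One such bound is $\sum_k\sigma_k\,m(\mathbf 1_k)$, where $\mathbf 1_k$ is the k-th unit vector. It takes 2n eigenvalue computations. The next proposition gives a bound with no dependence on n.

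**Proposition 1.** *For either choice of norm and every μ ≥ 0,*

$$m(\mu)\le\big(\sqrt\chi+(1+\sqrt2)\sqrt p\,\chi K\big)\,\xi(\mu).$$

*The first three rows of the table imply (B). The inequality in the last row implies (A).*

### 2.4 The theorems

In Theorems 1–3 assume (A) or (B). Put

$$\Lambda=(1+m/d)^2,\qquad \Gamma=(1+\rho)\big(2\Lambda+K(1+\rho)\big)/\theta .$$

For a voltage limit at node k, let $\Gamma_l=\Gamma\, m(\mathbf 1_k)$. For a limit on a current $J=c^*I$, let $\Gamma_l=2\hat J\Lambda M(c)/\theta$.

**Theorem 1 (excess loss).** *Let W be a relaxed point whose injection $s=s(W)$ satisfies $|s|\le\sigma$. Put $\Delta=L(W)-L(s)$. Then Δ ≥ 0, with equality only if $W=W(s)$. Moreover,*

$$\sum_k\mu_k\big|W_{kk}-|V_k(s)|^2\big|\le\Gamma\,m(\mu)\,\Delta\quad\text{for all }\mu\ge0, \tag{3}$$

$$F_l(s)\le F_l(W)+\Gamma_l\Delta\quad\text{for all } l. \tag{4}$$

*In particular, $L(s)$ is strictly convex on $\{|s|\le\sigma\}$.*

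Say that C has *loss price* π > 0 if $C(s,L')-C(s,L)\ge\pi(L'-L)$ whenever $s\in\mathcal S$ and $L'\ge L\ge0$. For generation costs, π is a lower bound on the marginal price at the substation.

**Theorem 2 (unmodified OPF).** *Let $\mathcal S$ be compact and convex. Let C be finite and convex, with loss price π. Let $C_0$ be any lower bound on the SDP value, for example $\min_{\mathcal S}C(s,0)$. Suppose that $s^\circ\in\mathcal S$ and R > 0 satisfy*

$$C(s^\circ,L(s^\circ))\le C_0+\pi R,\qquad F_l(s^\circ)<-\Gamma_lR\quad\text{for all } l. \tag{5}$$

*(a) The SDP is exact, and OPF has a unique global optimum.*

*(b) If also $R\ge(4\rho/d)\max_{s\in\mathcal S}\|s-s^\circ\|_1$, then every local optimum of OPF is global.*

The limits may bind at the optimum, because the required margin is of higher order in the load. To see this, consider loss minimization on a fixed network whose linearized problem is strictly feasible. Scale $\mathcal S$, σ, $\underline v-1$, $\overline v-1$ and $J_{\max}$ by ε. We may take $R=O(\varepsilon^2)$. The available voltage and current margins have orders ε and ε², whereas (5) needs only $O(\varepsilon^2)$ and $O(\varepsilon^3)$.

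Unlike the loading threshold, the margin in (5) grows with the cost gap R. The next theorem needs no margin.

Let $\hat v(s)=1+2\operatorname{Re}(Z\bar s)$. On single-phase trees this is the linear approximation used in [1]. Let $\mathcal S'$ consist of those $s\in\mathcal S$ that satisfy the convex constraints

$$\underline v+2\rho^2\le\hat v(s)\le\overline v-3\rho^2,\qquad |c^*\bar s|+\rho\hat J\le J_{\max}\ \text{ for each current limit}. \tag{6}$$

**Theorem 3 (arbitrary costs and injection sets).**

*(a) If C is strictly increasing in L, the SDP with $\mathcal S'$ in place of $\mathcal S$ is exact. This modification retains every feasible point whose squared voltages are at least $5\rho^2$ from their limits and whose current magnitudes are at least $2\rho\hat J$ from theirs.*

*(b) Suppose the limits are dropped and penalties $\sum_kP_k(|V_k|^2)$ are added to the cost, where $P_k$ is $\mu_k$-Lipschitz. If C has loss price $\pi>\Gamma m(\mu)$, the SDP is exact.*

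**Theorem 4 (sharpness).**

*(a) Whenever $1/(2t)<\xi<1/4$, there is a three-bus single-phase loss minimization problem, with $0\le x/r\le t$ and loading ξ, whose SDP value is strictly below its OPF value.*

*(b) Fix a rational $\xi\in(0,1/8]$. Consider resistive single-phase AC networks with loading ξ, with $\mathcal S=\{|s|\le\sigma\}$ and only voltage limits. It is NP-hard to distinguish infeasible instances from instances having a feasible point with margin $\xi^2/135$ in every limit.*

As t → ∞, condition (B) becomes $t\xi<1/(4+\sqrt2)$. By (a), this is within a factor 2.71 of optimal.

In (b), if the margin is raised to $5\rho^2$, the convex system (6) distinguishes the two cases. So ξ² is the order of voltage tolerance at which the problem becomes hard.

## 3. An identity for relaxed points

The first lemma is the standard fixed-point argument of [15, 16].

**Lemma 1.** *If $|s|\le\sigma$, there is a power flow $V(s)=1+u$ with $\|u\|_\infty\le\rho$. It is the only solution with $\min_k|V_k|>\rho$.*

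*Proof.* The power flow equation is $u=Z(\bar s/(1+\bar u))$. Its right side maps the ball $\|u\|_\infty\le\rho$ into itself, because $\xi/\nu=\rho$. On that ball it has Lipschitz constant $\xi/\nu^2=\rho/\nu<1$. This gives $V=V(s)$.

Any other solution V′ with nonzero entries satisfies

$$\|V-V'\|_\infty\le\frac{\rho}{\min_k|V'_k|}\|V-V'\|_\infty ,$$

which gives uniqueness. ∎

Since $\underline v_k\ge1/4>\rho^2$, every feasible point of OPF has the form $V(s)$.

Fix s with $|s|\le\sigma$. Put $V=V(s)$ and $\gamma=I/\bar V$, so that

$$|I|\le\sigma/\nu,\qquad |\gamma|\le\sigma/\nu^2 .$$

**The adjoint equation.** For $w\in\mathbb C^n$ consider

$$Y^*\psi+\gamma\bar\psi=w. \tag{7}$$

The map $\psi\mapsto Z^*(w-\gamma\bar\psi)$ is a sup-norm contraction with constant ρ/ν. So (7) has a unique solution $\psi_w$, and $\|\psi_w\|_\infty\le(\nu/d)\|Z^*w\|_\infty$. Substituting back gives

$$M(\psi_w)\le M(Z^*w)+\frac m{\nu^2}\|\psi_w\|_\infty\le\Big(1+\frac m{\nu d}\Big)M(Z^*w). \tag{8}$$

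For every $\eta\in\mathbb C^n$, equation (7) gives

$$\operatorname{Re}\,\psi_w^*(Y\eta+\gamma\bar\eta)=\operatorname{Re}\,w^*\eta. \tag{9}$$

The derivative of $\bar s$ in the direction η is $\bar V(Y\eta+\gamma\bar\eta)$. By (9) this derivative is injective, so $V(s)$ is smooth in s.

**Relaxed points as random voltages.** Let W be a relaxed point with $s(W)=s$. The Schur complement of $W_{00}$ is positive semidefinite, so it is a covariance matrix. Hence $W=\mathbb E\binom1{V'}\binom1{V'}^*$ for some finitely valued random vector V′. Write

$$V'=V+V\varphi,\qquad \eta=\mathbb E[V\varphi],\qquad N=\mathbb E\|\varphi\|^2 .$$

Expand the equation $\mathbb E\,\overline{s(V')}=\bar s$ and divide by $\bar V$. This gives

$$Y\eta+\gamma\bar\eta+\mathbb E[\bar\varphi\,Y(V\varphi)]=0 .$$

Pairing with $\psi_w$ and using (9), we obtain

$$\operatorname{Re}\,w^*\eta=-\mathbb E\operatorname{Re}Y[V\varphi,\psi_w\varphi]. \tag{10}$$

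We have $M(V)\le1+m/\nu$, and the mean of $m/\nu$ and $m/(\nu d)$ is $m/d$. Apply (8), (10) and the AM–GM inequality, after multiplying w by a suitable unit scalar. The result is

$$|w^*\eta|\le\Lambda\,M(Z^*w)\,N. \tag{11}$$

**The excess loss.** Now take $w=(Y+Y^*)u$, and set

$$h=\psi_w-u,\qquad A=V-\psi_w=1-h .$$

Expanding the losses gives $\Delta=\operatorname{Re}w^*\eta+\mathbb E\operatorname{Re}Y[V\varphi,V\varphi]$. By (10),

$$\boxed{\ \Delta=\mathbb E\,H(\varphi),\qquad H(\varphi):=\operatorname{Re}Y[V\varphi,A\varphi].\ } \tag{12}$$

For this w, equation (7) reads

$$Y^*h=\gamma\bar A. \tag{13}$$

Hence $\|h\|_\infty\le(\rho/\nu)(1+\|h\|_\infty)$, which gives

$$\|h\|_\infty\le\rho':=\rho/d,\qquad |Y^*h|\le\sigma/(\nu d). \tag{14}$$

Finally, (9) shows that the derivative of $L(s)$ in a direction $\dot s$ is $\operatorname{Re}\psi_w^*(\overline{\dot s}/\bar V)$. Since $|\psi_w/V|\le(\rho+\rho')/\nu=2\rho/d$,

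$$|DL(s)\,\dot s|\le(2\rho/d)\,\|\dot s\|_1. \tag{15}$$

## 4. Estimates independent of network size

We need to show that H is positive definite. The vectors V and A are uniformly close to 1, but H also involves their differences across lines, weighted by arbitrarily large admittances. We control these differences by using the fact that u and h solve network equations. The tools are discrete versions of two classical estimates for elliptic operators: a Schur-test form bound and Caccioppoli's inequality.

**Lemma 2.** *For all μ ≥ 0 and all f, $\ \sum_k\mu_k|f_k|^2\le K\xi(\mu)\|f\|^2$.*

*Proof.* Let T be the left side, and put $a=Z(\mu f)$. Then $T=Y[a,f]\le\|a\|\|f\|$. By (2) and the symmetry of $|Z_{jk}|$,

$$\|a\|^2\le K|Y[a,a]|\le K\sum_{j,k}|Z_{jk}|\mu_j\mu_k|f_j||f_k|\le K\xi(\mu)T .$$

Hence $T^2\le K\xi(\mu)T\|f\|^2$. ∎

Let $\langle\cdot\rangle_e$ denote the average over the two ends of e. The product rule is

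$$\nabla_e(fh)=\langle f\rangle_e\nabla_eh+\langle h\rangle_e\nabla_ef .$$

For a real function F on the buses that vanishes at the slack, put

$$D(F)^2=\sum_e\lambda_{\max}(\omega_e)(\nabla_eF)^2 .$$

**Lemma 3.** *Let $a=Zw$ or $a=Z^*w$, where $|w|\le\mu$. Then*

$$X:=\Big(\sum_e\langle F^2\rangle_e|\nabla_ea|_e^2\Big)^{1/2}\le(1+\sqrt2)K\sqrt p\ \xi(\mu)\,D(F).$$

*Proof.* We treat $a=Zw$. For the other case, replace $(y_e,\alpha)$ by $(y_e^*,-\alpha)$.

Regard F as a vector that takes the same value on all phases of a bus. Then $\|F\|^2\le pD(F)^2$. Also $\|a\|_\infty\le\xi(\mu)$. Testing $Ya=w$ against $F^2a$ gives

$$\sum_e\langle F^2\rangle_e(\nabla_ea)^*y_e\nabla_ea=\sum_kF_k^2\bar a_kw_k-\sum_e(\nabla_eF^2)\langle a\rangle_e^*y_e\nabla_ea .$$

By (2), the left side has modulus at least $X^2/K$. By Lemma 2, the first sum on the right has modulus at most $Kp\,\xi(\mu)^2D(F)^2$. For the second sum, use

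$$|\nabla_eF^2|\le2\langle F^2\rangle_e^{1/2}|\nabla_eF|,\qquad |\langle a\rangle_e|_e\le\sqrt{p\,\lambda_{\max}(\omega_e)}\ \xi(\mu).$$

By Cauchy–Schwarz, its modulus is at most $2\sqrt p\,\xi(\mu)D(F)X$.

With $\beta=K\sqrt p\,\xi(\mu)D(F)$, we have shown $X^2\le\beta^2+2\beta X$. Thus $X\le(1+\sqrt2)\beta$. ∎

**Proof of Proposition 1.** Let a be as in Lemma 3, and let $f\in\mathbb C^n$.

A line that lacks a phase is a bridge, and no bus beyond it has that phase. So f extends to all p phases at every bus, with zero difference across each missing phase. Let $F_i$ be the Euclidean norm of the extended vector at bus i.

Then $|\nabla_eF|$ is at most the Euclidean norm of $\nabla_ef$, so $D(F)\le\sqrt\chi\|f\|$. Also $\|\langle f\rangle_e\|_\infty\le\langle F^2\rangle_e^{1/2}$.

Entrywise multiplication by a vector v has norm at most $\sqrt\chi\|v\|_\infty$ with respect to $|\cdot|_e$. The product rule therefore gives

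$$\|af\|\le\sqrt\chi\,\xi(\mu)\|f\|+\sqrt\chi\,X .$$

Lemma 3 now yields the bound on $m(\mu)$.

For the last row of the table, p ≤ 3 gives $m\le5.19\,\chi\kappa\xi$. Since $1+t\le\sqrt2\kappa$,

$$2(1+t)m\le14.7\,\chi\kappa^2\xi<0.87<\sqrt{13/17}\le d .$$

This is (A).

Condition (B) is equivalent to

$$\big(2+(1+\sqrt2)K\big)\kappa\xi<(d+d^2)/2 .$$

The following bounds verify it for the first three rows.

| Case | Left side at most | Right side at least |
|---|---|---|
| κξ ≤ 1/8, κ ≤ 2 | 0.599 | 0.603 |
| κξ ≤ 1/8, κ ≥ 2 | 0.677 | 0.808 |
| t = 1, ξ ≤ 0.1 | 0.653 | 0.687 |
| t = 3, ξ ≤ 0.05 | 0.787 | 0.847 |

∎

## 5. Proof of Theorem 1

**Lemma 4.** *Under (A) or (B), $H(\varphi)\ge\theta\|\varphi\|^2$ for all φ.*

*Proof under (A).* Write $V\varphi=f_++f_-$ and $A\varphi=f_+-f_-$, where

$$f_+=\varphi+\tfrac12(u-h)\varphi,\qquad f_-=\tfrac12(u+h)\varphi .$$

Write $Y=G+\mathrm iB$ with G and B Hermitian. Then

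$$H(\varphi)=f_+^*Gf_+-f_-^*Gf_--2\operatorname{Im}f_+^*Bf_- .$$

Since $\|f\|^2=\kappa f^*Gf$, inequality (1) gives

$$\kappa H(\varphi)\ge\|f_+\|^2-\|f_-\|^2-2t\|f_+\|\|f_-\| .$$

Normalize $\|\varphi\|=1$ and put $\beta=m/d$. We have $M(u)\le m/\nu$, and (14) gives $M(h)\le m/(\nu d)$. Hence $\|f_-\|\le\beta$ and $\|f_+\|\ge1-\beta$. By (A), $1-\beta\ge t\beta$.

In this range the lower bound increases with $\|f_+\|$ and decreases with $\|f_-\|$. Therefore

$$\kappa H(\varphi)\ge1-2\beta-2t\beta(1-\beta)\ge\kappa\theta .$$

*Proof under (B).* We use a ground-state identity. Set $V_0=A_0=1$ and $\varphi_0=0$ at the slack. For $e=(i,j)$ put

$$P_e=V_i\bar A_j+V_j\bar A_i,\qquad Q_e=V_i\bar A_j-V_j\bar A_i .$$

Expand H using $2\operatorname{Re}(\varphi_i\bar\varphi_j)=|\varphi_i|^2+|\varphi_j|^2-|\nabla_e\varphi|^2$. The coefficient of $|\varphi_i|^2$ is

$$\tfrac12\operatorname{Re}\sum_{j\sim i}y_{ij}\big[V_i(\bar A_i-\bar A_j)+\bar A_i(V_i-V_j)\big]=\tfrac12\operatorname{Re}\big[-V_i\bar\gamma_iA_i+\bar A_iI_i\big]=0 .$$

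Here we used (13) and $V_i\bar\gamma_i=\bar I_i$. What remains is

$$H(\varphi)=\sum_e\Big[\tfrac12\operatorname{Re}(y_eP_e)\,|\nabla_e\varphi|^2+\operatorname{Im}(y_eQ_e)\operatorname{Im}(\varphi_i\bar\varphi_j)\Big]. \tag{16}$$

Note that $\rho+\rho'+2\rho\rho'=2\rho/d$. In particular, $|V_i\bar A_j-1|\le2\rho/d$. Since $g_e\ge|y_e|/\kappa$, the first terms in (16) sum to at least

$$(1/\kappa-2\rho/d)\,\|\varphi\|^2 .$$

For the second terms, put $F=|\varphi|$ and $D=D(F)$. We have

$$|Q_e|\le(1+\rho')|\nabla_eu|+(1+\rho)|\nabla_eh| .$$

Applying $\sin^2\vartheta\le2(1-\cos\vartheta)$ to the angle between $\varphi_i$ and $\varphi_j$ gives

$$\big(\operatorname{Im}\varphi_i\bar\varphi_j\big)^2\le\langle F^2\rangle_e\big(|\nabla_e\varphi|^2-(\nabla_eF)^2\big).$$

Now use Cauchy–Schwarz and Lemma 3, with $\mu=\sigma/\nu$ for u and $\mu=\sigma/(\nu d)$ for h. The second terms in (16) have total modulus at most

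$$(1+\sqrt2)K\big[(1+\rho')\rho+(1+\rho)\rho'\big]\,D\sqrt{\|\varphi\|^2-D^2}\ \le\ (1+\sqrt2)K\frac\rho d\,\|\varphi\|^2 .$$

Combining the two estimates proves the lemma. ∎

**Proof of Theorem 1.** By (12) and Lemma 4,

$$\Delta\ge\theta N. \tag{17}$$

So Δ ≥ 0. If Δ = 0, then φ = 0 almost surely, and $W=W(s)$.

For voltages,

$$W_{kk}-|V_k|^2=2\operatorname{Re}(\bar V_k\eta_k)+|V_k|^2\,\mathbb E|\varphi_k|^2 .$$

Choose w with $|w|=\mu$ and $w^*\eta=\sum_k\mu_k|\eta_k|$. Then (11) and Lemma 2 give

$$\sum_k\mu_k\big|W_{kk}-|V_k|^2\big|\le\big[2(1+\rho)\Lambda\,m(\mu)+(1+\rho)^2K\xi(\mu)\big]N .$$

With (17) and $\xi(\mu)\le m(\mu)$, this proves (3). Taking $\mu=\mathbf 1_k$ proves (4) for voltage limits.

For a current $J=c^*I$, take $w=Y^*c$. The corresponding current J′ of V′ satisfies $\mathbb EJ'-J=w^*\eta$. Hence

$$|J|^2-\mathbb E|J'|^2\le2|J|\,|w^*\eta|\le2\hat J\Lambda M(c)N .$$

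This proves (4) for current limits.

Finally, a proper convex combination of $W(s)$ and $W(s')$, with $s\ne s'$, has rank two. Its excess loss is therefore positive, which is strict convexity of $L(s)$. ∎

## 6. Exactness

Write $\operatorname{cost}(W)=C(s(W),L(W))$ and $\operatorname{cost}(s)=C(s,L(s))$.

**Proof of Theorem 2(a).** The SDP is feasible by (5). A bound on the cost bounds $L(W)$, which bounds W. So the optimal value $C^\star$ is attained. By (5), $\operatorname{cost}(s^\circ)\le C^\star+\pi R$.

Let W be optimal, with injection s and excess loss Δ. Suppose that Δ > 0. Theorem 1 and the loss price give

$$F_l(s)\le\Gamma_l\Delta,\qquad \operatorname{cost}(s)\le C^\star-\pi\Delta .$$

For $W_a=(1-a)W(s)+aW(s^\circ)$ it follows that

$$F_l(W_a)\le(1-a)\Gamma_l\Delta+aF_l(s^\circ),\qquad \operatorname{cost}(W_a)\le C^\star-\pi\big[(1-a)\Delta-aR\big].$$

At $a=\Delta/(\Delta+R)$ the bracket vanishes, and (5) makes every limit strict. A slightly smaller a gives a feasible point with cost below $C^\star$. This is a contradiction, so Δ = 0 and $W=W(s)$.

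The optimal set of the SDP is convex and consists of rank-one matrices with $W_{00}=1$. It is therefore a single point. ∎

**Proof of Theorem 2(b).** As in [17], we construct a feasible descent path. Let $s^\star$ be the optimum, and let s be feasible and not optimal. Define the affine function

$$\mathcal B(W)=L(W)-L(s)-DL(s)\big(s(W)-s\big).$$

Strict convexity gives $\mathcal B(W(s^\star))>0$. By (15),

$$\mathcal B(W(s^\circ))\le(4\rho/d)\|s^\circ-s\|_1\le R .$$

So there is $a\in(0,1]$ such that $U=(1-a)W(s^\star)+aW(s^\circ)$ satisfies $\mathcal B(U)=aR$.

Let $W_\tau=(1-\tau)W(s)+\tau U$, and let $s_\tau\in\mathcal S$ be its injection. As τ ↓ 0, its excess loss is $\tau aR+o(\tau)$. By (4) and (5),

$$F_l(s_\tau)\le\tau a\big(F_l(s^\circ)+\Gamma_lR\big)+o(\tau)<0$$

for small τ > 0. Since $\operatorname{cost}(U)\le C^\star+a\pi R$,

$$\operatorname{cost}(s_\tau)\le\operatorname{cost}(W_\tau)-\pi\tau aR+o(\tau)\le\operatorname{cost}(s)-\tau\big(\operatorname{cost}(s)-C^\star\big)+o(\tau).$$

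Thus $V(s_\tau)$ is feasible, is cheaper than $V(s)$, and tends to $V(s)$. So $V(s)$ is not a local optimum. ∎

**Proof of Theorem 3.** (a) For the power flow $V(s)$ we have $|I-\bar s|\le\rho\sigma/\nu$. Hence

$$\|u-Z\bar s\|_\infty\le\rho^2,\qquad -2\rho^2\le|V|^2-\hat v(s)\le3\rho^2,\qquad |J-c^*\bar s|\le\rho\hat J .$$

These bounds show that points with the stated margins satisfy (6). They also show that $V(s)$ obeys every limit when $s\in\mathcal S'$.

So if W is feasible for the modified SDP, then $W(s(W))$ is feasible too. By Theorem 1 it is strictly cheaper than W unless the two are equal.

(b) By (3), replacing W by $W(s(W))$ lowers the penalized cost by at least $(\pi-\Gamma m(\mu))\Delta$. So Δ = 0 at every optimum. ∎

**Remarks.**

1. *Recovering a feasible point.* The third question in [1] asks how to obtain a feasible point when the relaxation is not exact. Let $\mathcal S$ and C be as in Theorem 2, and suppose only that $F_l(s^\circ)<-\Gamma_lL(s^\circ)$ for all l. Choose $R>L(s^\circ)$ so that the second part of (5) holds. Then choose λ ≥ 0 with
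$$\operatorname{cost}(s^\circ)-C_0+\lambda L(s^\circ)\le(\pi+\lambda)R .$$
Theorem 2 applies to the cost $C+\lambda L$. That SDP returns a feasible point of the unmodified OPF. Its cost exceeds the optimum by at most λ times the losses at the optimum.

2. *Voltage prices.* Consider a convex instance with hard voltage limits and no current limits. Applying Theorem 3(b) to the Lagrangian shows that the SDP is exact whenever it has voltage multipliers μ with $\Gamma m(\mu)<\pi$. A threshold of this kind was observed numerically in [18].

3. *Uniform x/r.* If a single-phase network has $y_e=e^{-\mathrm i\vartheta}|y_e|$ on all lines, it differs from a resistive network only by a rotation of s and a factor cos ϑ in L. Theorems 1–3 then hold for ξ ≤ 1/8, however large x/r is. The constants $\Gamma,\Gamma_l$ are those of the resistive network divided by cos ϑ.

4. *Why (6) also modifies the lower limits.* The proof in [1] uses the fact that removing fictitious losses raises all voltages. This fails with three phases, even at zero load. Take one resistive line with self-resistances 1, mutual resistances $a\in(0,1)$, and a balanced slack. Let $I_1=I_3=0$, and let $I_2$ be real and random with $\mathbb EI_2^2=-\mathbb EI_2=\varepsilon\in(0,1)$. Then $s(W)=0$, but $W_{11}=1+(a+a^2)\varepsilon>1$.

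## 7. Proof of Theorem 4

**(a)** Take the path 0–1–2 with $z_{01}=1$ and $z_{12}=1+\mathrm it$. Fix the injections $s=(\mathrm i\xi,0)$, and impose $1/4\le|V_k|^2\le9/4$. The loading is ξ. By Lemma 1, $V(s)$ is the only feasible point, and it satisfies the limits strictly.

For small ε ≥ 0, let $V_1$ be the high-voltage solution of

$$V_1\overline{(V_1-1)}=\mathrm i\xi-\varepsilon(1+\mathrm it).$$

Let $V_2=V_1+\delta$, where δ is random with

$$\mathbb E|\delta|^2=\varepsilon(1+t^2),\qquad \mathbb E\delta=-\varepsilon(1+t^2)/\bar V_1 .$$

Such a δ exists for small ε, since then $|\mathbb E\delta|^2\le\mathbb E|\delta|^2$. Direct substitution shows that the resulting relaxed point has injections $(\mathrm i\xi,0)$. It obeys the limits for small ε.

Its loss is $L=|V_1-1|^2+\varepsilon$. The equation for $V_1$ gives $\overline{V_1-1}=-L+\mathrm i(\xi-t\varepsilon)$, so

$$L=\varepsilon+L^2+(\xi-t\varepsilon)^2 .$$

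At ε = 0 we have $L\le\rho^2<1/2$, and

$$\frac{dL}{d\varepsilon}=\frac{1-2t\xi}{1-2L}<0 .$$

So the SDP value is strictly below the OPF value.

**(b)** We reduce from 2-colourability of 3-uniform hypergraphs, which is NP-complete [19]. Let the hypergraph have T triples. Put $\tau=\xi/3$ and $\varepsilon=\tau^2/15=\xi^2/135$.

For each vertex i, create a path $0$–$b_i$–$a_i$ of two lines with conductance 2. For each triple, create a bus c joined to its three buses $a_i$ by lines with conductance 1/T. Set σ = ξ at the buses $a_i$ and σ = 0 elsewhere.

The matrix Z is entrywise nonnegative. The vector Zσ equals ξ/2 at the buses $b_i$ and ξ at all other non-slack buses. So the loading is ξ. Impose

$$\big||V_{a_i}|^2-1-\tau^2\big|\le\varepsilon,\qquad \big||V_{b_i}|^2-1-\tfrac14\tau^2\big|\le\varepsilon,\qquad \tfrac14\le|V_c|^2\le1+\tfrac19\tau^2+\varepsilon .$$

Write $V_{a_i}=1+u_i$. Zero injection at nonzero voltage means zero current. So $V_{b_i}=1+u_i/2$, and $V_c-1$ is the average of the three corresponding $u_i$.

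Given a proper colouring, set $u_i=\pm\mathrm i\tau$ according to the colour of i. Then $|I_{a_i}|\le\tau+\frac43\tau$, so $|s_{a_i}|\le3\tau=\xi$. Every limit holds with margin ε.

Conversely, suppose that some point is feasible. The first two limits say that

$$2\operatorname{Re}u_i+|u_i|^2=\tau^2+\varepsilon_1,\qquad \operatorname{Re}u_i+\tfrac14|u_i|^2=\tfrac14\tau^2+\varepsilon_2,$$

with $|\varepsilon_1|,|\varepsilon_2|\le\varepsilon$. Hence $|\operatorname{Re}u_i|\le\frac52\varepsilon$ and $|u_i|^2\ge\tau^2-6\varepsilon$. It follows that $(\operatorname{Im}u_i)^2\ge\tau^2-7\varepsilon>0$.

Colour i by the sign of $\operatorname{Im}u_i$. A monochromatic triple would have

$$|V_c|^2\ge1-5\varepsilon+\tau^2-7\varepsilon=1+3\varepsilon .$$

Its upper limit is $1+\frac83\varepsilon$, so no triple is monochromatic. ∎
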